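\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PM}{PM}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\New}{Newt}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\lxc}{lxc}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\fin}{in}
\DeclareMathOperator{\fout}{out}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
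\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Monotone Lower Bounds Against Matching Oracles\\ from Local Extended Formulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove exponential lower bounds for monotone circuits that have oracle gates for perfect matching in general graphs. The matching polytope has no small extended formulation, but around each of its vertices it has a small one that is accurate up to a constant dilation. We show that this local property is enough to defeat an oracle, with the following consequences.
\begin{enumerate}
\item An explicit monotone function of $v$ variables, computable in polynomial time, requires monotone circuits of size $2^{v^{1/75}}$ even in the presence of perfect matching gates. For Hamiltonian cycle and clique on $m$ vertices the bound is $2^{m^{\Omega(1)}}$.
\item A monotone algebraic circuit with oracle gates for the permanent and the perfect matching polynomial needs size $2^{m^{\Omega(1)}}$ to agree with the Hamiltonian Cycle polynomial on $\{0,1\}$ inputs. This settles the Hamiltonian cycle cases of two questions of Grochow (Theory of Computing, 2017), for a stronger oracle than the one he asked about.
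\end{enumerate}
The Boolean bounds also hold for threshold gates over any integral polytopes that have small local extended formulations.
\end{abstract}

\section{Introduction}\label{sec:intro}

The perfect matching polynomial
\[
\PM_m(X)=\sum_{M}\ \prod_{e\in M}x_e
\]
(where $M$ runs over the perfect matchings of the complete graph $K_m$) occupies an awkward place in the theory of lower bounds. Whether it vanishes on a given $\{0,1\}$ input can be decided in polynomial time~\cite{edmondsAlg}. Yet in one restricted model after another, it has turned out to be hard, just as the $\mathsf{NP}$-complete problems are. Razborov's monotone circuit lower bound for clique~\cite{razClique} was followed by his $m^{\Omega(\log m)}$ bound for matching~\cite{razMatch}, which Cavalar, G\"o\"os, Riazanov, Sofronova and Sokolov raised to $2^{m^{1/3-o(1)}}$~\cite{CGRSS}. The linear programming lower bound of Fiorini \emph{et al.} for the TSP polytope~\cite{FMPTW} was followed by that of Rothvoss for the matching polytope~\cite{rothvoss}. Semidefinite lifts of the matching polytope are now known to be exponentially large as well~\cite{openai}.

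So none of these results tells us whether the Hamiltonian Cycle polynomial
\[
\HC_m(X)=\sum_{m\text{-cycles }\sigma}\ \prod_{i=1}^m x_{i,\sigma(i)}
\]
is \emph{harder than matching}. They all leave room for an efficient monotone algorithm for Hamiltonian cycles that calls a matching algorithm as a subroutine.

Grochow~\cite{grochow} excluded one kind of such algorithm. He proved that $\HC$ is not a monotone projection of a permanent of subexponential size, by converting such a projection into an extended formulation of the TSP polytope. That argument has three limitations. It concerns formal polynomials and not the functions they compute. It allows one call to the oracle. And it needs the Newton polytope of the oracle to have a small description, which holds for bipartite matching but, by Rothvoss's theorem, fails for general matching. Grochow asked whether the first two limitations can be removed~\cite[Section~5]{grochow}. Here we remove all three.

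We consider monotone Boolean circuits in which a gate may be an AND, an OR, or a test for a perfect matching in an arbitrary graph whose edges are switched on and off by earlier gates. We show that such circuits need size $2^{m^{\Omega(1)}}$ for Hamiltonian cycle and for clique (Theorem~\ref{thm:NP}). In fact we prove an exponential bound for a function in $\mathsf{P}$ (Theorem~\ref{thm:P}). Thus Tardos's exponential gap between monotone and general circuits~\cite{tardos} survives when matching is provided as a primitive, and matching is not complete for the monotone functions in $\mathsf{P}$ under monotone reductions.

We know of no earlier superpolynomial lower bound for monotone circuits with matching gates, even bipartite ones. Bipartite matching gates are an example of the monotone linear programming gates of de Oliveira Oliveira and Pudl\'ak~\cite{OP}. Lower bounds for that model are asked for in~\cite{OP,hrubes}; see Part~\cite{part} for a recent account.

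The main tool is a weakening of extension complexity. We say that a polytope $P$ has small \emph{local} extended formulations if, for each vertex $s_0$, some polytope with a small extended formulation lies between $P$ and a dilation of $P$ centered at $s_0$. The matching polytope has this property with dilation $3/2$. This is a short step from Ventura and Eisenbrand's formulation of its cone at a vertex~\cite{VE}; see also Walter and Weltge~\cite{WW}.

\begin{remark}[On the scope of the results]
The exponents are small, and we have not tried to optimize them; for formal projections from the permanent, the $2^{\Omega(m)}$ bound of~\cite{grochow} is quantitatively stronger. Our gates may carry integer weights, but the magnitude of the weights counts towards the size, so linear programming gates with arbitrary real coefficients are not covered. The method treats bipartite and general matching alike, and so it does not separate them from each other.
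\end{remark}

To prove these results, we show that a circuit made of such gates cannot tell a random codeword from a random set (Lemma~\ref{lem:main}). The main step concerns one gate that accepts many codewords. We reveal the random set in rounds. Before a round, we take the best vertex available to the gate and write down the local formulation at that vertex. Because this linear program is small, and is fixed before the new randomness is drawn, it behaves as if the new randomness contained a codeword. The dilation condition then forces the gate's optimum to move a definite fraction of the way to its threshold. After few rounds the threshold is reached. Thus we never need a single linear program that describes the whole polytope.

Several ingredients are borrowed. The frame is Razborov's approximation method~\cite{razClique,AB}, with test inputs of the kind used by Andreev~\cite{andreev}, Harnik and Raz~\cite{HR}, and Cavalar, Kumar and Rossman~\cite{CKR}. The linear functional in Section~\ref{sec:functional} is an instance of pseudo-calibration~\cite{BHKKMP}, and we analyze it by the decomposition into spread pieces from~\cite{GLMWZ,KMR}. Shrinking a defect by rounds of fresh randomness is familiar from~\cite{ALWZ}, and geometric progress from a local relaxation is familiar in optimization~\cite{SW,GH}. The algorithm for our function in $\mathsf{P}$ is that of Guruswami and Rudra~\cite{GR}. Our contribution is the use of local formulations, changing from round to round, to analyze gates that have no small global formulation.

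\section{Preliminaries}\label{sec:prelim}

The \emph{extension complexity} $\xc(P)$ of a polytope $P$ is the least number of facets of a polytope that some affine map sends onto $P$~\cite{yan}. The \emph{Newton polytope} $\New(h)$ of a nonzero polynomial $h$ is the convex hull of the exponent vectors of its monomials.

\begin{definition}
For $\kappa\ge1$, the \emph{local extension complexity} $\lxc_\kappa(P)$ is the least $r$ such that for every vertex $s_0$ of $P$ there is a polytope $Q$ with $\xc(Q)\le r$ and
\[
P\ \subseteq\ Q\ \subseteq\ s_0+\kappa\,(P-s_0).
\]
\end{definition}

Note that $\lxc_1(P)=\xc(P)$, and that $\lxc_\kappa(P)$ does not increase with $\kappa$.

\begin{definition}
Let $I$ be a nonempty finite set and let $P\subseteq\R^I$ be a polytope with vertices in $\N^I$. A \emph{$P$-gate} is specified by integer weights $w_{e,0}\le w_{e,1}$ for $e\in I$ and an integer threshold $\theta$. It accepts $u\in\{0,1\}^I$ if
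\[
\max_{s\in P}\ \sum_{e\in I}w_{e,u_e}\,s_e\ \ge\ \theta .
\]
Its \emph{$\kappa$-size} is the largest among $|I|$, the coordinates of the vertices of $P$, the numbers $|w_{e,i}|$, and $\lxc_\kappa(P)$.
\end{definition}

Every $P$-gate is a monotone function. By a \emph{circuit} we mean an acyclic network of such gates, whose sources are variables and the constants $0,1$. Different gates may use different polytopes. The $\kappa$-size of a circuit is the sum of the $\kappa$-sizes of its gates.

With $w_{e,0}=-1$, $w_{e,1}=0$ and $\theta=0$, a $\New(h)$-gate tests whether some monomial of $h$ uses only variables that are set to $1$. This is the function that $h$ computes over the Boolean semi-ring $\B=(\{0,1\},\vee,\wedge)$. Binary AND and OR are the cases $h=x_1x_2$ and $h=x_1+x_2$.

A \emph{matching gate} is a $\New(\PM_m)$-gate for some even $m$. It can test for a perfect matching in a general or a bipartite graph. With $w_{e,0}=0$, it can also test for a matching of at least a given weight. A \emph{matching circuit} consists of binary AND and OR gates and matching gates. Its \emph{size} is the sum, over the gates, of the fan-in or the largest absolute weight, whichever is greater.

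The variables of our circuits are the pairs $(j,a)\in[n]\times\Sigma$, for an alphabet $\Sigma$ of size $N$, and an input is a set of such pairs. The pairs with first entry $j$ form \emph{block} $j$. A \emph{term} is a set with at most one pair in each block. We identify a \emph{word} $y\in\Sigma^n$ with the term $\{(j,y_j):j\in[n]\}$. A \emph{$d$-DNF} is an OR, possibly empty, of tests ``$T\subseteq x$'' for terms $T$ with $|T|\le d$. A random word $y$ is \emph{$t$-wise uniform} if $\Pr[T\subseteq y]=N^{-|T|}$ for all terms with $|T|\le t$. A \emph{$p$-random set} contains each pair independently with probability $p$.

We write $a^-=\max(-a,0)$. We use the following form of hypercontractivity~\cite[Theorem~10.21]{odonnell}. If $f$ is a polynomial of degree at most $r$ in independent bits, each equal to $1$ with probability $p\le1/2$, then for $\ell>2$,
\begin{equation}\label{eq:hyper}
\|f\|_\ell\le(\ell/p)^{r/2}\,\|f\|_2 .
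\end{equation}

\section{Main lemma}\label{sec:main}

Throughout this section $N$ exceeds a suitable absolute constant, $n\le\sqrt N$, and
\[
d=\lfloor N^{1/50}\rfloor,\qquad S=N^{d/8},\qquad \pi=N^{-1/20},\qquad p=N^{-1/10}.
\]
There are at most $(1+nN)^d\le N^{2d}$ terms of size at most $d$.

\begin{lemma}[Main Lemma]\label{lem:main}
Let $n\ge200d$ and let $y$ be a $200d$-wise uniform random word. If a circuit of $d$-size at most $S$ accepts $y$ with probability at least $1/2$, then it accepts a $\pi$-random set with probability at least $\pi^d/2$.
\end{lemma}

In the next three subsections, $y$ is a $t$-wise uniform word for some $t$ with $160d\le t\le n$. For a function $b\colon\Sigma^n\to\R$ and a term $T$, put
\[
b[T]=\E_y\big[\,b(y)\,\one(T\subseteq y)\,\big].
\]
If $b$ takes values in $[0,1]$, then
\begin{equation}\label{eq:basic}
0\le b[T]\le N^{-|T|}\quad\text{for }|T|\le t,\qquad\text{and}\qquad \sum_{|T|=r}b[T]=\binom nr b[\emptyset].
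\end{equation}

\subsection{Spread functions}

A function $b\colon\Sigma^n\to[0,1]$ with $b[\emptyset]>0$ is \emph{spread with core $K$} if it vanishes on words not containing the term $K$, and
\[
b[K\cup T]\le N^{-3|T|/4}\,b[\emptyset]
\]
for every term $T$ that avoids the blocks of $K$ and has $|K|+|T|\le t$.

\begin{lemma}\label{lem:decomp}
Let $k\le t$. Every $b\colon\Sigma^n\to[0,1]$ is a finite sum $b_0+b_1+b_2+\dotsb$ of restrictions of $b$ to disjoint sets of words, such that $b_0[\emptyset]<N^{-k/4}$, and each $b_i$ with $i\ge1$ is spread with a core of size at most $k$ and has $b_i[\emptyset]\ge N^{-k}$.
\end{lemma}

\begin{proof}
If $b[\emptyset]<N^{-k/4}$, take $b_0=b$. Otherwise let $K$ maximize $N^{3|K|/4}b[K]$ among terms of size at most $t$. Comparing with the empty term and using~\eqref{eq:basic},
\[
N^{-|K|/4}\ \ge\ N^{3|K|/4}\,b[K]\ \ge\ b[\emptyset]\ \ge\ N^{-k/4}.
\]
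So $|K|\le k$ and $b[K]\ge N^{-k}$. By maximality, the restriction $b_1$ of $b$ to the words containing $K$ is spread with core $K$. Repeat with $b-b_1$. Each step lowers the mean by at least $N^{-k}$, so the process ends.
\end{proof}

\subsection{Pretending that a random set contains a word}\label{sec:functional}

Let $z$ be a $p$-random set. For a term $T$, put
\[
\chi_T(z)=\prod_{\alpha\in T}\Big(\frac{\one(\alpha\in z)}{p}-1\Big).
\]
These functions are pairwise orthogonal, and $\E\chi_T^2\le p^{-|T|}$. With $D=120d$, define the linear functional
\[
\Lambda_z(b)=\sum_{|T|\le D}b[T]\,\chi_T(z)=\E_y\Big[\,b(y)\sum_{T\subseteq y,\ |T|\le D}\chi_T(z)\Big].
\]
Without the truncation at $D$, the inner sum would be $p^{-n}\one(y\subseteq z)$. The next lemma says that $\Lambda_z$ acts like an average over words contained in $z$, although $z$ may contain no word from the support of $y$.

\begin{lemma}\label{lem:functional}
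Let $b\colon\Sigma^n\to[0,1]$ be fixed independently of $z$.
\begin{enumerate}
\item[(a)] $\E_z\big[\Lambda_z(b)^-\big]\le N^{-4d}$.
\item[(b)] If $K$ is a term with $|K|\le d$, and $b$ vanishes on words not containing $K$, then $\E_z\big[\one(K\not\subseteq z)\,|\Lambda_z(b)|\big]\le N^{-4d}$.
\item[(c)] If $b$ is spread with empty core, then $\Lambda_z(b)\ge b[\emptyset]/2$ with probability at least $3/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:basic}, for $r\le D$ we have
\begin{equation}\label{eq:level}
p^{-r}\sum_{|T|=r}b[T]^2\ \le\ \Big(\frac{n}{pN}\Big)^r b[\emptyset]\ \le\ N^{-2r/5}\,b[\emptyset].
\end{equation}
In particular $\E\,\Lambda_z(b)^2\le2\,b[\emptyset]$.

We begin with (b). Fix $\alpha\in K$, lying in block $j$, and suppose $\alpha\notin z$. Then $\chi_{\{\alpha\}}(z)=-1$. So for a word containing $\alpha$, the summands indexed by $T$ and by $T\cup\{\alpha\}$ cancel whenever $\alpha\notin T$ and $|T|<D$. What remains is
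\[
\Lambda_z(b)=\sum_{|T|=D,\ T\text{ avoids block }j}b[T]\,\chi_T(z).
\]
By~\eqref{eq:level}, the right side has $L_2$ norm at most $N^{-D/5}=N^{-24d}$. Summing over the at most $d$ choices of $\alpha$ gives (b).

Next let $k=40d$, and suppose that $b$ is spread with core $K$, where $|K|\le k$. For $0\le r\le D$ put
\[
Z_r=\frac1{b[\emptyset]}\sum_{T}b[K\cup T]\,\chi_T(z),
\]
the sum being over terms of size $r$ that avoid the blocks of $K$. Then $Z_0=1$. Since $k+D\le t$, the spread condition applies to all these terms, and
\[
\|Z_r\|_2^2\ \le\ p^{-r}N^{-3r/4}n^r\ \le\ \rho^{2r},\qquad\text{where }\rho=N^{-3/40}.
\]
If $K=\emptyset$, then $\Lambda_z(b)/b[\emptyset]=1+\sum_{r=1}^D Z_r$. The last sum has second moment at most $2\rho^2$, so (c) follows from Chebyshev's inequality.

For general $K$, split each term into its part $A\subseteq K$ and its part outside the blocks of $K$. Since $\sum_{A\subseteq K}\chi_A(z)=p^{-|K|}\one(K\subseteq z)$, we get
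\begin{equation}\label{eq:split}
\frac{\Lambda_z(b)}{b[\emptyset]}=\frac{\one(K\subseteq z)}{p^{|K|}}\,(1+W)\ +\sum_{r=D-k+1}^{D}Z_r\sum_{A\subseteq K,\ |A|\le D-r}\chi_A(z),
\end{equation}
where $W=\sum_{r=1}^{D-k}Z_r$. The $Z_r$ are independent of the part of $z$ in the blocks of $K$.

Let $\ell=\lceil5d\log_2N\rceil$, so that $\ell=o(N^{1/20})$. By~\eqref{eq:hyper},
\[
\|Z_r\|_\ell\le\big(\sqrt\ell\,N^{-1/40}\big)^r\le3^{-r},
\]
and hence $\|W\|_\ell\le1/2$. The factor in front of $1+W$ in~\eqref{eq:split} is non-negative and has mean $1$. So the negative part of the first summand has expectation
\[
\E\,(1+W)^-\ \le\ \E\,|W|^\ell\ \le\ 2^{-\ell}\ \le\ N^{-5d}.
\]
Also $\E|\chi_{\{\alpha\}}|\le2$, so $\E\sum_{A\subseteq K}|\chi_A|\le3^k$. The second summand of~\eqref{eq:split} therefore has $L_1$ norm at most $3^k\rho^{D-k}=3^{40d}N^{-6d}\le N^{-5d}$. Altogether,
\[
\E\,\Lambda_z(b)^-\le2N^{-5d}\,b[\emptyset]
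\]
for such spread $b$.

For arbitrary $b$, apply Lemma~\ref{lem:decomp} with $k=40d$. The spread summands contribute at most $2N^{-5d}$ to $\E\,\Lambda_z(b)^-$, because their means add up to at most $1$. The remaining summand contributes at most $\|\Lambda_z(b_0)\|_2\le\sqrt2\,N^{-5d}$. This proves (a).
\end{proof}

\subsection{A single gate}

\begin{lemma}\label{lem:gate}
Let $g$ be a $P$-gate of $d$-size at most $S$, let $F_e$ for $e\in I$ be $d$-DNFs, and let $G(x)=g\big((F_e(x))_{e\in I}\big)$. Suppose that $G$ accepts every word in a set $Y$, where $\one_Y$ is spread with empty core and $\Pr[y\in Y]\ge N^{-d}$. Then $G$ rejects a $\pi$-random set with probability at most $N^{-3d}$.
\end{lemma}

\begin{proof}
For an input $x$, let $w(x)\in\R^I$ have entries $w_{e,F_e(x)}$, and put
\[
\nu(x)=\max_{s\in P}\,\ip{w(x)}{s},\qquad \gap(x)=\theta-\nu(x).
\]
The gap is an integer, it does not increase when $x$ grows, and $G$ accepts $x$ exactly when $\gap(x)\le0$. For all $x$ and all $s\in P$ we have $|\ip{w(x)}s|\le S^3$. For each word $y\in Y$, fix a vertex $s(y)$ with $\ip{w(y)}{s(y)}\ge\theta$. In particular $\theta\le S^3$, so the gap is always at most $2S^3$.

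\medskip\noindent
\emph{Claim.} If $\gap(x_0)>0$ and $z$ is $p$-random, then with probability at least $1/2$,
\[
\gap(x_0\cup z)\le(1-1/d)\gap(x_0).
\]

\smallskip
Let $\nu_0=\nu(x_0)$, and let $s_0$ be a vertex attaining this value. Choose $Q$ with $P\subseteq Q\subseteq s_0+d(P-s_0)$, and a polytope $Q'$ with at most $S$ facets that maps affinely onto $Q$. For each $y\in Y$, choose a point of $Q'$ above $s(y)$.

We first list some functions $Y\to[0,1]$, extended by zero outside $Y$. None of them depends on $z$. The family $\mathcal B$ consists of the following.
\begin{itemize}
\item[(i)] The function $\one_Y$; and, for each facet of $Q'$, the slack of that facet at the point chosen for $y$, scaled to have maximum $1$ on $Y$. Slacks that vanish on all of $Y$ are omitted.
\item[(ii)] The function $\big(\ip{w(y)}{s(y)}-\theta\big)/(2S^3)$. It is at most $1$ because $\theta>\nu_0\ge-S^3$.
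\item[(iii)] For each $e\in I$, the function $s(y)_e\,(1-F_e(y))/S$.
\end{itemize}
Thus $|\mathcal B|\le4S$. In addition, order the terms of each $F_e$. For a term $T$ of $F_e$, let $b_{e,T}(y)=s(y)_e/S$ if $T$ is the first term of $F_e$ contained in $y$, and let $b_{e,T}(y)=0$ otherwise. Then $s(y)_eF_e(y)=S\sum_Tb_{e,T}(y)$ on $Y$.

Now draw $z$, and put
\[
x_1=x_0\cup z,\qquad w=w(x_1),\qquad \nu_1=\nu(x_1),\qquad \beta=d\,\nu_1-(d-1)\,\nu_0 .
\]
Every point of $Q$ has the form $d\,s-(d-1)s_0$ with $s\in P$. We have $\ip ws\le\nu_1$ and $\ip w{s_0}\ge\nu_0$, so the inequality $\ip w\cdot\le\beta$ is valid on $Q$. By Farkas's lemma applied to $Q'$, the function $\beta-\ip w{s(y)}$ on $Y$ is a non-negative combination of the functions in (i). Its values are at most $2dS^3$, and each function in (i) attains the value $1$. So every coefficient in the combination is at most $2dS^3$.

Put $c_e=w_{e,1}-w_{e,0}\in[0,2S]$. For every $y\in Y$ we have the identity
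\begin{align*}
\beta-\theta\ ={}&\big(\beta-\ip w{s(y)}\big)+\big(\ip{w(y)}{s(y)}-\theta\big)+\sum_{e:\,F_e(x_1)=1}c_e\,s(y)_e\,(1-F_e(y))\\
&-\sum_{e:\,F_e(x_1)=0}c_e\,s(y)_e\,F_e(y).
\end{align*}
On the right side, the first line is a combination of the members of $\mathcal B$ with coefficients in $[0,2dS^3]$. The second line is a combination of functions $b_{e,T}$ with coefficients of absolute value at most $2S^2$. Only terms $T\not\subseteq z$ occur there, because $F_e(x_1)=0$. Applying $\Lambda_z$ gives
\begin{equation}\label{eq:key}
(\beta-\theta)\,\Lambda_z(\one_Y)\ \ge\ -2dS^3\,\Err(z),
\end{equation}
where
\[
\Err(z)=\sum_{b\in\mathcal B}\Lambda_z(b)^-+\sum_{e,T}\one(T\not\subseteq z)\,|\Lambda_z(b_{e,T})| .
\]

By parts (a) and (b) of Lemma~\ref{lem:functional},
\[
\E\,\Err(z)\le(4S+SN^{2d})N^{-4d}\le5SN^{-2d}.
\]
By Markov's inequality, $2dS^3\Err(z)<N^{-d}/2$ except with probability at most $20dS^4N^{-d}=20dN^{-d/2}\le1/4$. By part (c), $\Lambda_z(\one_Y)\ge N^{-d}/2$ except with probability at most $1/4$. When both hold, \eqref{eq:key} gives $\beta-\theta>-1$. As $\beta$ and $\theta$ are integers, $\beta\ge\theta$. This rearranges to $d(\theta-\nu_1)\le(d-1)(\theta-\nu_0)$, which proves the claim.

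\medskip
Start from the empty set, and add $R=\lfloor N^{1/20}\rfloor$ independent $p$-random sets one at a time. Call a round \emph{successful} if the gap is already non-positive, or if the round reduces it to at most $1-1/d$ times its previous value. By the claim, each round is successful with probability at least $1/2$, conditioned on any outcome of the earlier rounds. By Hoeffding's inequality, at least $R/4$ rounds are successful, except with probability $e^{-R/8}\le N^{-3d}$.

Since $d^2\ln N=o(R)$, we have $2S^3e^{-R/(4d)}<1$. So after $R/4$ successful rounds the gap is less than $1$, and $G$ accepts the union. Finally $Rp\le\pi$, so the union can be coupled to lie inside a $\pi$-random set.
\end{proof}

\subsection{Proof of the Main Lemma}

Let $x$ be a $\pi$-random set. We assign a $d$-DNF to each node of the circuit, in topological order. Variables and constants are already $d$-DNFs.

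Consider a gate $g$ whose inputs have been assigned the DNFs $F_e$, and let $G=g((F_e)_e)$. Apply Lemma~\ref{lem:decomp}, with $t=200d$ and $k=d$, to the indicator function of the words accepted by $G$. This yields sets $Y_i$ whose indicators are spread with cores $K_i$. Assign to $g$ the DNF $\tilde G$ whose terms are the $K_i$. Every word in $Y_i$ contains $K_i$, so
\begin{equation}\label{eq:pos}
\Pr\big[G(y)=1,\ \tilde G(y)=0\big]<N^{-d/4}.
\end{equation}

Fix $i$. Condition $y$ on containing $K_i$, and delete the blocks of $K_i$. The result is a $(200d-|K_i|)$-wise uniform word. With respect to it, the indicator of $Y_i$ is spread with empty core and has mean at least $N^{-d}$. On sets $x'$ of pairs from the remaining blocks, each function $F_e(x'\cup K_i)$ is a $d$-DNF. So Lemma~\ref{lem:gate} applies to the function $G(x'\cup K_i)$.

Take $x'$ to be the part of $x$ in the remaining blocks. If $K_i\subseteq x$, then $G(x)\ge G(x'\cup K_i)$. Hence $\Pr[K_i\subseteq x,\ G(x)=0]\le N^{-3d}$. There are at most $N^{2d}$ distinct cores, and therefore
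\begin{equation}\label{eq:neg}
\Pr\big[\tilde G(x)=1,\ G(x)=0\big]\le N^{-d}.
\end{equation}

Let $C$ be the circuit, and let $\tilde C$ be the DNF assigned to its output. There are at most $S$ gates, and all are monotone. So~\eqref{eq:pos} and~\eqref{eq:neg} give
\[
\Pr\big[C(y)=1,\ \tilde C(y)=0\big]\le SN^{-d/4}<\tfrac12,\qquad
\Pr\big[\tilde C(x)=1,\ C(x)=0\big]\le SN^{-d}\le\tfrac12\pi^d .
\]
By the first inequality, $\tilde C$ has at least one term, so it accepts $x$ with probability at least $\pi^d$. By the second, $C$ accepts $x$ with probability at least $\pi^d/2$. \qed

\section{Applications}\label{sec:apps}

\subsection{Local formulations of the matching polytope}

For a vertex set $U$ of $K_m$, let $\delta(U)$ be the set of edges leaving it. Edmonds's theorem~\cite{edmondsPoly} says that, for even $m$, the polytope $\New(\PM_m)$ consists of the vectors $f\ge0$ with $f(\delta(v))=1$ for every vertex $v$ and $f(\delta(U))\ge1$ for every $U$ of odd size. The flows in the following proof are essentially those of Ventura and Eisenbrand~\cite{VE}.

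\begin{proposition}\label{prop:matching}
$\lxc_{3/2}(\New(\PM_m))\le2m^3$.
\end{proposition}

\begin{proof}
Let $P=\New(\PM_m)$. Fix a perfect matching $M_0$, identified with its incidence vector, and write $\bar v$ for the partner of $v$ in $M_0$. Take a variable $f_{uv}$ for each edge, and a variable $g^a_{uv}$ for each vertex $a$ and each ordered pair $u\ne v$. Put $\fout^a(v)=\sum_ug^a_{vu}$ and $\fin^a(v)=\sum_ug^a_{uv}$. Impose, for all $a,u,v$,
\[
f(\delta(v))=1,\quad g^a_{uv}\ge0,\quad g^a_{uv}+g^a_{vu}\le f_{uv},\quad \fout^a(a)=1,\quad \fin^a(v)=\fout^a(\bar v).
\]
This system has at most $2m^3$ inequalities and defines a polytope. Let $Q$ be its projection to the $f$-coordinates.

Given a perfect matching $M$ and a vertex $a$, walk from $a$ along $M$ and $M_0$ alternately, starting with $M$, until the walk returns to $a$. Set $g^a_{uv}=1$ for the steps $u\to v$ taken along $M$, and $g^a_{uv}=0$ otherwise. With $f=M$, this satisfies the system. So $P\subseteq Q$.

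Conversely, let $(f,g)$ be a solution and let $|U|$ be odd. Then $|M_0\cap\delta(U)|$ is odd. Suppose that it equals $1$, and let $a$ be the vertex of $U$ with $\bar a\notin U$. Since $\fout^a(a)=1=f(\delta(a))$, we have $\fin^a(a)=0$. The map $v\mapsto\bar v$ permutes $U\setminus\{a\}$, so
\[
f(\delta(U))\ \ge\ \sum_{v\in U}\big(\fout^a(v)-\fin^a(v)\big)\ =\ 1 .
\]
For every other odd set, $|M_0\cap\delta(U)|\ge3$. In both cases the vector $f'=\frac23f+\frac13M_0$ satisfies $f'(\delta(U))\ge1$. It is also non-negative and satisfies the degree equations. So $f'\in P$, and $f=M_0+\frac32(f'-M_0)$.
\end{proof}

A matching gate on $m$ vertices has fan-in $\binom m2\ge m^2/4$. It follows that
\begin{equation}\label{eq:size}
\text{a matching circuit of size $\sigma$ has $\tfrac32$-size at most }16\sigma^2 .
\end{equation}

\subsection{Boolean circuit lower bounds}

Our hard function is a list recovery problem for folded Reed--Solomon codes. Let $q$ be a large prime and let $\omega$ be the least generator of $\F_q^*$. Put
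\[
n=\tfrac{q-1}2,\qquad \Sigma=\F_q^2,\qquad N=q^2,\qquad d=\lfloor N^{1/50}\rfloor,\qquad t=200d .
\]
A polynomial $f\in\F_q[X]$ of degree less than $2t$ determines the \emph{codeword} with symbols
\[
y_j=\big(f(\omega^{2j}),\,f(\omega^{2j+1})\big),\qquad j\in[n].
\]
The evaluation points are distinct, so a uniformly random codeword is $t$-wise uniform. Let $A=\lfloor n/2\rfloor$, $h=\lfloor n/(8t)\rfloor$ and $L=Ah^2$. Define a monotone function of $v=nq^2$ variables by
\[
\Rec_q(x)=1\quad\Longleftrightarrow\quad |x|\ge L\ \text{ or }\ x\text{ contains a codeword}.
\]

We include the algorithm of Guruswami and Rudra~\cite{GR} in the special case that we need.

\begin{lemma}\label{lem:inP}
$\Rec_q$ is computable in deterministic polynomial time.
\end{lemma}

\begin{proof}
Suppose $|x|<L$. By linear algebra, find a nonzero polynomial $H(X,Y_1,Y_2)$ over $\F_q$, of degree less than $A$ in $X$ and less than $h$ in each $Y_i$, such that $H(\omega^{2j},a_1,a_2)=0$ for all $(j,(a_1,a_2))\in x$. If $x$ contains the codeword of $f$, then $H(X,f(X),f(\omega X))$ has $n$ roots and degree less than $A+4ht\le n$. So it is the zero polynomial.

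A root $\xi$ of $X^{q-1}-\omega$ satisfies $\xi^{q^i}=\omega^i\xi$. Hence it has degree $q-1$ over $\F_q$, and $f(\omega\xi)=f(\xi)^q$. Therefore $f(\xi)$ is a root of $H(\xi,Y,Y^q)\in\F_q(\xi)[Y]$. This polynomial is nonzero because $A\le q-1$ and $h\le q$, and its degree is less than $q^2$. Berlekamp's algorithm~\cite{berlekamp} finds all its roots in $\F_q(\xi)$ deterministically, in time polynomial in $q$. Each root is $f(\xi)$ for at most one $f$ of degree less than $2t$. We check these candidates directly.
\end{proof}

\begin{theorem}[Main Lemma + folded Reed--Solomon codes]\label{thm:P}
For all large primes $q$, every matching circuit computing $\Rec_q$ has size greater than $2^{v^{1/75}}$. More generally, for $1\le\kappa\le v^{1/75}$, every circuit computing $\Rec_q$ has $\kappa$-size greater than $2^{v^{1/75}}$.
\end{theorem}

\begin{proof}
The function accepts every codeword. Let $x$ be a $\pi$-random set, where $\pi=N^{-1/20}$. It contains a codeword with probability at most $q^{2t}\pi^n=N^{t-n/20}$.

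For large $q$ we have $L\ge n^3/(243t^2)\ge n$, whereas $\E|x|\le9\pi n^3$. Since $\pi t^2\to0$, we get $L\ge6\,\E|x|$. The Chernoff bound then gives $\Pr[|x|\ge L]\le2^{-L}\le2^{-n}$. As $n\ge\sqrt N/3$, the function accepts $x$ with probability at most
\[
N^{t-n/20}+2^{-n}<\pi^d/2 .
\]

By the Main Lemma, every circuit for $\Rec_q$ has $d$-size greater than $N^{d/8}$. Since $v<N^{3/2}/2$, we have $v^{1/75}\le d$ for large $q$. The $\kappa$-size is at least the $d$-size when $\kappa\le d$, which gives the second assertion. The first follows from~\eqref{eq:size}, because $16\cdot2^{2d}\le N^{d/8}$.
\end{proof}

\begin{theorem}[Main Lemma + monotone completeness]\label{thm:NP}
There is an $\varepsilon>0$ such that the following holds for all large $m$. A matching circuit that decides whether an $m$-vertex digraph has a Hamiltonian cycle, or whether an $m$-vertex graph has a clique of size $\lfloor m/2\rfloor$, has size at least $2^{m^\varepsilon}$. The same bound holds for the $\kappa$-size of any circuit for these functions, when $1\le\kappa\le m^\varepsilon$.
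\end{theorem}

\begin{proof}
The reductions are standard (cf.\ Skyum and Valiant~\cite{SV}); we recall them to show that they are monotone. By Lemma~\ref{lem:inP} and the Cook--Levin theorem, there is a 3-CNF $\phi$ of polynomial size, in variables $z_1,\dotsc,z_v$ and some auxiliary variables, that can be satisfied with a given $z$ exactly when $\Rec_q(z)=1$. Since $\Rec_q$ is monotone, $\Rec_q(x)=1$ if and only if $\phi$ has a satisfying assignment with $z\le x$.

In the usual reduction from 3-SAT to directed Hamiltonian path~\cite[Section~7.5]{sipser}, a Hamiltonian path enters the gadget of each variable by one of two arcs, according to the value of that variable. Let the arc for $z_i=1$ be present exactly when $x_i=1$. Join the final vertex to the initial one by a directed path through any number of new vertices. The resulting digraph has a Hamiltonian cycle if and only if $\Rec_q(x)=1$.

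For clique, suppose that $\phi$ has $c\ge2$ clauses, and take a vertex for each occurrence of a literal. Join two occurrences from different clauses if they are not complementary and $x_i=1$ for every positive literal $z_i$ among the two. Each edge is a constant or an AND of at most two inputs. There is a clique of size $c$ if and only if $\Rec_q(x)=1$. For $m\ge4c$, add $\lfloor m/2\rfloor-c$ vertices adjacent to each other and to all the old ones, and pad with isolated vertices.

Both reductions work whenever $m$ exceeds a fixed polynomial in $q$, and they add only polynomially many gates. By Bertrand's postulate we can choose $q=m^{\Omega(1)}$. Now apply Theorem~\ref{thm:P}.
\end{proof}

\begin{remark}
A single $\New(\HC_m)$-gate decides Hamiltonicity, so $\lxc_\kappa(\New(\HC_m))\ge2^{m^\varepsilon}$ for $\kappa\le m^\varepsilon$. Together with Proposition~\ref{prop:matching}, this shows that local extension complexity distinguishes the asymmetric TSP polytope from the matching polytope, although both have exponential extension complexity.
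\end{remark}

\subsection{Projection and algebraic circuit lower bounds}

Call a commutative semi-ring \emph{positive} if $1\ne0$, a sum is zero only when both summands are, and a product is zero only when one of the factors is. Examples are the non-negative reals, the Boolean semi-ring, and the tropical semi-ring $(\R\cup\{\infty\},\min,+)$. We measure the size of an algebraic circuit by its number of wires.

\begin{corollary}\label{cor:alg}
Consider a circuit over a positive semi-ring, with arbitrary constants, addition and multiplication gates, and oracle gates for permanents and perfect matching polynomials of any order. Suppose that it vanishes on the same $\{0,1\}$ inputs as $\HC_m$. Then it has size $2^{m^{\Omega(1)}}$. In particular, this holds if it agrees with $\HC_m$ on all $\{0,1\}$ inputs.
\end{corollary}

\begin{proof}
A permanent gate is a perfect matching gate of at most four times the fan-in with some inputs set to zero. The map that sends every nonzero element to $1$ is a homomorphism from the semi-ring to $\B$. Applying it at every node gives a matching circuit that decides Hamiltonicity, with only a constant factor increase in size. Now use Theorem~\ref{thm:NP}.
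\end{proof}

Grochow~\cite[Section~5]{grochow} asked for a proof that no polynomial-size monotone projection of the permanent agrees with $\HC$ on all $\{0,1\}$ inputs. He also asked whether his lower bound for $\HC$ extends to monotone c-reductions, that is, to monotone circuits with oracle gates. Corollary~\ref{cor:alg} gives both statements simultaneously, with the bound $2^{m^{\Omega(1)}}$, and with the perfect matching polynomial allowed as the oracle.

\section{Open questions}\label{sec:open}

The number of rounds in Lemma~\ref{lem:gate} grows with the logarithm of the weights. This is one reason why we charge for their magnitude.

\begin{open}
Does Theorem~\ref{thm:NP} hold for matching gates with arbitrary real weights and thresholds, when only the fan-in is counted?
\end{open}

The natural next oracles are linear matroid intersection and linear matroid parity; the latter generalizes both matching and monotone span programs. We do not know how to make them advance by a definite fraction in each round.

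\begin{open}
Do monotone circuits with linear matroid parity gates need superpolynomial size for Hamiltonian cycle?
\end{open}

Finally, our exponents are far from those known for extended formulations, and our function in $\mathsf{P}$ was designed for the proof.

\begin{open}
Do matching circuits for Hamiltonian cycle require size $2^{\Omega(m)}$? Do they require exponential size for the unsatisfiability of linear systems over $\F_3$?
\end{open}

\end{document}
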